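\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}

\title{A short construction of manifolds with positive Ricci curvature, quadratically asymptotically nonnegative curvature and infinite topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Yang answered a question of Sha and Shen by constructing a complete $6$-manifold of infinite topological type with positive Ricci curvature and quadratically asymptotically nonnegative sectional curvature. We give a short, self-contained proof of their theorem. The metric is $u^{1/2}h+\varepsilon^2u^{-1/2}g_{S^2}$, where $h$ is the Euclidean metric of $\R^4$ modified near a sequence of blown-up points and $u$ satisfies a linear differential inequality.
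\end{abstract}

\section{Introduction}

Sha and Shen \cite{SS} asked whether nonnegative Ricci curvature, together with a lower sectional curvature bound that decays quadratically, forces a complete manifold to have finite topological type. Jiang and Yang \cite{JY1} showed that it does not. This paper gives a simpler proof of their result.

We use the terminology of \cite{JY1}. Let $(M,p_0)$ be a pointed complete noncompact Riemannian manifold, and let $K_{p_0}(t)$ be the infimum of its sectional curvatures outside the ball $B(p_0,t)$. Then $M$ has {\it quadratically asymptotically nonnegative curvature} if there is a constant $K_0$ with
$$
K_{p_0}(t)\ge-\frac{K_0}{1+t^2}\qquad(t\ge0).
$$
We write $\diam(p_0;t)$ for the supremum of the diameters of the components of the distance sphere $S(p_0,t)$, measured with paths in $M\setminus B(p_0,t/2)$. Finally, $M$ has {\it infinite topological type} if it is not homeomorphic to the interior of any compact manifold with boundary.

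\begin{theorem}[Jiang--Yang]\label{main}
There is a complete $6$-dimensional Riemannian manifold $(M,p_0)$ of infinite topological type, with positive Ricci curvature and quadratically asymptotically nonnegative curvature, such that
$$
\lim_{t\to\infty}\frac{\vol B(p_0,t)}{t^6}=0\qquad\text{and}\qquad\diam(p_0;t)=O(t).
$$
\end{theorem}

Our example is smooth, has $b_2(M)=\infty$, and satisfies $\vol B(p_0,t)=O(t^{14/3})$. The construction works in every dimension $n\ge6$; see the final remark.

Complete manifolds of positive Ricci curvature and infinite topological type were first found by Sha and Yang \cite{ShY}. Menguy \cite{M} obtained examples with Euclidean volume growth, using the necks of Perelman \cite{P}. The proof in \cite{JY1} builds on these two works. It needs Perelman's neck, his gluing criterion, and Menguy's estimates for smoothing a singular edge. Jiang and Yang later gave a second construction \cite{JY2}, based on Sha--Yang surgery, which also reaches dimension $5$ (ours does not). That construction matches several piecewise defined warping functions and then smooths the seams while controlling both curvature conditions. Closely related is the work of Hupp, Naber and Wang \cite{HNW}. They blow up points in the base of a warped product $X^4\times_fS^2$ and keep a lower Ricci bound, by first creating a warped cone singularity and then resolving it. See also \cite{RT} for surgery on weighted manifolds.

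We now describe the idea. Let $h$ be a metric and $u$ a smooth positive function on a $4$-manifold $X$. Call the pair $(h,u)$ {\it admissible} if
\begin{equation}\label{adm}
\mathcal A(h,u):=\Ric_h-\frac{\Delta_hu}{4u}\,h>0,
\end{equation}
where $\Delta=\operatorname{tr}\nabla^2$. On $X\times S^2$ consider the metric
\begin{equation}\label{metric}
g_\varepsilon(h,u)=u^{1/2}h+\varepsilon^2u^{-1/2}g_{S^2},
\end{equation}
with $g_{S^2}$ the unit round metric. Over a compact set, \eqref{adm} makes the Ricci curvature of \eqref{metric} positive for small $\varepsilon$. The advantage of \eqref{adm} is that, after multiplication by $u$, it is linear in $u$. For flat $h$ it just says $\Delta u<0$. So we can start from $u=1/|x|$ on $\R^4$ and add further poles of the same type. Each pole is then removed by a blow-up, for which one explicit model suffices. Repeating a single block at geometrically increasing scales gives the sectional curvature bound. The pieces agree exactly on flat collars, so no gluing or smoothing theorem is needed.

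Several ingredients are borrowed. Placing the topology at geometrically increasing scales, under a slowly growing $S^2$ factor, is the scheme of \cite{JY1}. The passage from \eqref{adm} to a weighted Ricci bound for $u^{1/2}h$ is a case of the time-change formula of Sturm \cite{St}, in the form used by Carron, Mondello and Tewodrose \cite[\S2]{CMT}. Realizing a weight by a small sphere fibre is standard; see Lott \cite{L}. Our blow-up is a metric of Calabi's type \cite{C} with a profile modelled on that of Eguchi and Hanson \cite{EH}, and it plays the part of the gluing block in \cite{HNW}. What we contribute is to carry out the whole construction at the level of \eqref{adm}. The proof below uses only textbook curvature formulas and the Bishop--Gromov inequality.

\section{Construction of the manifold}

We build an admissible pair on a noncompact $4$-manifold $X$ and take $M=X\times S^2$. There are two kinds of pieces: a flat annulus $Q$ with one hole, and a disc bundle $P$ over $S^2$ which fills the hole. We will use that $\mathcal A(h,u)$ does not change when $h$ and $u$ are multiplied by positive constants.

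Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Construction of $Q$}

Choose $o\in\R^4$ with $|o|=4$ and put $\rho=|x-o|$. For $a>0$ and $0<\delta<\frac12$, define a smooth positive function on $\R^4\setminus\{0,o\}$ by
$$
v=\frac{1-\chi(\rho/\delta)}{|x|}+a\,\frac{\chi(\rho)}{\rho}.
$$
In $\R^4$ we have $\Delta|x|^{-1}=-|x|^{-3}$. On the regions $\rho\ge2$, $\ 2\delta\le\rho\le1$ and $\rho\le\delta$, the function $v$ equals $1/|x|$, $\ 1/|x|+a/\rho$ and $a/\rho$ respectively, so $\Delta v<0$ there. On the two remaining shells,
$$
\Delta v\le
\begin{cases}
-6^{-3}+C_1a, & 1\le\rho\le2,\\[2pt]
-a(2\delta)^{-3}+C_2\delta^{-2}, & \delta\le\rho\le2\delta,
\end{cases}
$$
where $C_1,C_2$ depend only on $\chi$. We fix $a$ so small that the first bound is negative, and then $\delta$ so small that the second is negative. Set
$$
Q=\{x\in\R^4:\ 1\le|x|\le16,\ \rho\ge\delta\}.
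$$

\medskip
\noindent{\bf Conclusion:} The Euclidean metric and $v$ form an admissible pair on $\R^4\setminus\{0,o\}$, and in particular on $Q$. We have $v=1/|x|$ near the spheres $|x|=1$ and $|x|=16$, and $v=a/\rho$ for $\rho\le\delta$.

\subsection{Construction of $P$}

Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left-invariant orthonormal coframe of the unit sphere $S^3$, with $\sigma_3$ dual to the Hopf field. For $r>1$ write $\tau=\log r$, and consider
$$
h=\frac{dr^2}{F}+r^2(\sigma_1^2+\sigma_2^2)+r^2F\sigma_3^2,
\qquad
F=1-\chi(\tau/L)\,\frac{1+e^{-4\tau}}2,
$$
where $L\ge1$ will be chosen large. Then $0<F\le1$. For $r\ge e^{2L}$ we have $F=1$, so $h$ is Euclidean with $r=|x|$. For $r\le e^L$ we have $F=\frac12(1-r^{-4})$.

In terms of the arclength $s=\int_1^rF^{-1/2}dr$,
$$
h=ds^2+r^2(\sigma_1^2+\sigma_2^2)+b^2\sigma_3^2,\qquad b=r\sqrt F=rr_s.
$$
The function $r(s)$ solves $r_{ss}=\frac12F_r$ with $r(0)=1$ and $r_s(0)=0$, so it extends to a smooth even function of $s$. Hence $b$ is smooth and odd, with $b_s(0)=\frac12F_r(1)=1$. The Hopf circles of $S^3$ have length $2\pi$. Therefore $h$ and $r$ extend smoothly when these circles are collapsed at $r=1$. The resulting manifold is the plane bundle over $S^2$ associated with the Hopf fibration, and its zero section $\{r=1\}$ has self-intersection $\pm1$.

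Let a dot denote $d/d\tau$. Then
$$
r_s=\sqrt F,\qquad r_{ss}=\frac{\dot F}{2r},\qquad b_s=F+\frac{\dot F}2,\qquad
\frac{b_{ss}}b=\frac{2\dot F+\ddot F}{2r^2}.
$$
Let $e_0=\partial_s,e_1,e_2,e_3$ be the orthonormal frame dual to $ds,r\sigma_1,r\sigma_2,b\sigma_3$. The Ricci tensor is diagonal in this frame, and the usual formulas for a family of Berger spheres give
\begin{align*}
\Ric(e_0,e_0)&=-\frac{2r_{ss}}r-\frac{b_{ss}}b=-\frac{4\dot F+\ddot F}{2r^2},\\
\Ric(e_3,e_3)&=-\frac{b_{ss}}b-\frac{2r_sb_s}{rb}+\frac{2b^2}{r^4}=-\frac{4\dot F+\ddot F}{2r^2},\\
\Ric(e_k,e_k)&=-\frac{r_{ss}}r-\frac{r_s^2}{r^2}-\frac{r_sb_s}{rb}+\frac{4r^2-2b^2}{r^4}
=\frac{4(1-F)-\dot F}{r^2}\quad(k=1,2).
\end{align*}
The volume form is $r^3\,dr\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$, so
$$
\Delta_h(1/r)=-r^{-3}(rF)_r=-\frac{F+\dot F}{r^3}.
$$
Thus the eigenvalues of $r^2\mathcal A(h,1/r)$ with respect to $h$ are
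$$
\frac{F+\dot F}4-\frac{4\dot F+\ddot F}2
\qquad\text{and}\qquad
\frac{F+\dot F}4+4(1-F)-\dot F.
$$

For $0<\tau\le L$ we have
$$
4\dot F+\ddot F=0,\qquad 4(1-F)-\dot F=2,\qquad F+\dot F=\tfrac12(1+3e^{-4\tau}).
$$
So both eigenvalues are at least $\frac18$. By continuity this also holds on the zero section.

For $\tau\ge L$ we have $\frac12(1-e^{-4L})\le F\le1$ and $|\dot F|+|\ddot F|=O(1/L)$, uniformly in $\tau$. So both eigenvalues are at least $\frac18-O(1/L)$.

We fix $L$ so large that $(h,1/r)$ is admissible. With $R=2e^{2L}$, set
$$
P=\{r\le R\},\qquad h_P=R^{-2}h,\qquad u_P=R/r.
$$

\medskip
\noindent{\bf Conclusion:} The compact manifold $P$ contains a $2$-sphere of self-intersection $\pm1$ and carries an admissible pair $(h_P,u_P)$. A collar of $\partial P$ is isometric to the Euclidean shell $\frac12\le|x|\le1$, and $u_P=1/|x|$ on it.

\subsection{Gluing the pieces}

Fill the hole of $Q$ with $(P,\ \delta^2h_P,\ a\delta^{-1}u_P)$. The collar of this rescaled piece is the flat shell $\delta/2\le\rho\le\delta$ with the function $a/\rho=v$, so the metrics and the functions fit together smoothly. We obtain a compact manifold $Y=Q\cup P$ with an admissible pair $(h_Y,u_Y)$. Near its two boundary spheres $|x|=1$ and $|x|=16$, the metric is Euclidean and $u_Y=1/|x|$.

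For $i\ge0$, let $Y_i$ be a copy of $Y$ with the admissible pair
$$
\big(16^{2i}h_Y,\ 16^{-i}u_Y\big).
$$
Near its boundary, $Y_i$ is the Euclidean annulus $16^i\le|x|\le16^{i+1}$, again with the function $1/|x|$. Consequently
$$
X=P\cup Y_0\cup Y_1\cup Y_2\cup\cdots
$$
is a smooth manifold without boundary and carries an admissible pair $(h,u)$. Here the first piece is $(P,h_P,u_P)$, which takes the place of the unit ball. Topologically, $X$ is $\R^4$ blown up at the origin and at the points $16^io$. We define
$$
M=X\times S^2,\qquad g=g_\varepsilon(h,u),
$$
with $\varepsilon>0$ to be fixed in \S3.1, and we choose $p_0$ in the interior of $P\times S^2$.

Write $M_i=Y_i\times S^2$. Substituting in \eqref{metric} gives the scaling relation
\begin{equation}\label{scale}
(M_i,g)\cong\big(Y\times S^2,\ 64^i\,g_{\varepsilon_i}(h_Y,u_Y)\big),\qquad\varepsilon_i=4^{-i}\varepsilon.
\end{equation}

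The oriented manifold $X$ contains infinitely many disjoint $2$-spheres of self-intersection $\pm1$. Intersecting a linear relation among their classes with each sphere shows that the classes are independent in $H_2(X;\R)$. Hence $b_2(M)=\infty$. The interior of a compact manifold with boundary has finitely generated homology, so $M$ has infinite topological type.

\section{Ricci curvature, sectional curvature and growth}

By \eqref{scale}, it is enough to estimate $g_\varepsilon$ over the two compact manifolds $P$ and $Y$, uniformly for small $\varepsilon$. So let $(h,u)$ be an admissible pair on a compact $4$-manifold $Z$ with boundary, and write
$$
u=e^{4w},\qquad\hat h=e^{2w}h,\qquad\varphi=\varepsilon e^{-w}.
$$
Then $g_\varepsilon=\hat h+\varphi^2g_{S^2}$. Operators and norms with a hat refer to $\hat h$, and those without one refer to $h$. We use the standard formulas for conformal changes \cite[Theorem 1.159]{B} and for warped products \cite[Chapter 7]{O}.

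\subsection{Positive Ricci curvature}

The conformal change formulas in dimension $4$ give
\begin{align*}
\Ric_{\hat h}&=\Ric_h-2\nabla^2w+2\,dw\otimes dw-\big(\Delta w+2|dw|^2\big)h,\\
\varphi^{-1}\hat\nabla^2\varphi&=-\nabla^2w+3\,dw\otimes dw-|dw|^2h.
\end{align*}
The Ricci tensor of the warped product has no mixed terms. On $TZ$ it equals $\Ric_{\hat h}-2\varphi^{-1}\hat\nabla^2\varphi$, and the Hessians of $w$ cancel. Since $\Delta u/(4u)=\Delta w+4|dw|^2$, we get
\begin{align*}
\Ric_{g_\varepsilon}\big|_{TZ}&=\Ric_h-(\Delta w)h-4\,dw\otimes dw\\
&=\mathcal A(h,u)+4\big(|dw|^2h-dw\otimes dw\big)\ \ge\ \mathcal A(h,u)\ >\ 0.
\end{align*}
For a unit vector $V$ tangent to $S^2$,
$$
\Ric_{g_\varepsilon}(V,V)=\frac{1-|d\varphi|_{\hat h}^2}{\varphi^2}-\frac{\hat\Delta\varphi}{\varphi}
=e^{-2w}\Big(\frac u{\varepsilon^2}+\Delta w\Big).
$$
As $Z$ is compact, this is positive for all sufficiently small $\varepsilon$.

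We fix $\varepsilon$ so that this holds for both $Z=P$ and $Z=Y$. It then holds for each $\varepsilon_i\le\varepsilon$ as well. By \eqref{scale}, $(M,g)$ has positive Ricci curvature.

\subsection{Quadratically asymptotically nonnegative curvature}

The curvature operator of the warped product $g_\varepsilon$ preserves the orthogonal splitting
$$
\Lambda^2TZ\ \oplus\ (TZ\otimes TS^2)\ \oplus\ \Lambda^2TS^2.
$$
On the three summands it is, respectively,
$$
\text{the curvature operator of }\hat h,\qquad
-\varphi^{-1}\hat\nabla^2\varphi\otimes\mathrm{Id},\qquad
\varphi^{-2}-|d\log\varphi|^2_{\hat h}.
$$
The only term that depends on $\varepsilon$ is $\varphi^{-2}$, and it is positive. So the sectional curvature of $g_\varepsilon$ has a lower bound independent of $\varepsilon$. By \eqref{scale}, there is a constant $C>0$ with
\begin{equation}\label{sec}
K\ge-C\ \text{ on }P\times S^2,\qquad K\ge-C\,64^{-i}\ \text{ on }M_i.
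\end{equation}

It remains to compare $8^i$ with the distance to $p_0$. Let $D$ bound the intrinsic diameters of $P\times S^2$ and $M_0$. Since $g_{\varepsilon_i}\le g_\varepsilon$, the diameter of $M_i$ is at most $8^iD$. Let $d_0>0$ be the distance between the two boundary components of $(Y,u_Y^{1/2}h_Y)$. For $i\ge1$, a path from $p_0$ to $M_i$ has to cross $M_{i-1}$. Therefore, for $y\in M_i$,
\begin{equation}\label{dist}
d_0\,8^{i-1}\le d(p_0,y)\le3D\,8^i,
\end{equation}
where the lower bound is asserted for $i\ge1$.

The lower bound shows that every ball meets only finitely many of the compact pieces, so $M$ is complete. The upper bound and \eqref{sec} give a constant $K_0$ such that $K\ge-K_0/(1+d(p_0,y)^2)$ at every $y\in M$. Hence $K_{p_0}(t)\ge-K_0/(1+t^2)$ for all $t\ge0$.

\subsection{Volume and diameter growth}

By \eqref{scale},
$$
\vol M_i=8^{6i}\,4^{-2i}\vol M_0=(8^i)^{14/3}\vol M_0.
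$$
By \eqref{dist}, for $t\ge d_0$ the ball $B(p_0,t)$ meets $M_i$ only if $8^i\le8t/d_0$. Summing the geometric series gives
$$
\vol B(p_0,t)=O(t^{14/3})=o(t^6).
$$

The diameter bound follows from $\Ric\ge0$ by a covering argument of Abresch and Gromoll \cite{AG}, which we recall. Let $\Sigma$ be a component of $S(p_0,t)$, and let $z_1,\dots,z_N\in\Sigma$ be a maximal set of points at mutual distances at least $t/4$. The open balls $B(z_k,t/8)$ are disjoint, and
$$
B(z_k,t/8)\subset B(p_0,9t/8)\subset B(z_k,17t/8).
$$
The Bishop--Gromov inequality gives $\vol B(z_k,17t/8)\le17^6\vol B(z_k,t/8)$, so $N\le17^6$. The open balls $B(z_k,t/4)$ cover $\Sigma$ and miss $B(p_0,t/2)$. Since $\Sigma$ is connected, any two of its points are linked by a chain of at most $N$ of these balls, with consecutive balls overlapping. Thus
$$
\diam(p_0;t)\le17^6\,t/2.
$$
This completes the proof of Theorem \ref{main}. \qed

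\medskip
\noindent{\bf Remark.} {\it The same pair $(h,u)$ gives examples in every dimension $n=4+m\ge6$. On $X\times S^m$ use the metric $u^{1/2}h+\varepsilon^2u^{-1/m}g_{S^m}$, so that $\varphi=\varepsilon e^{-2w/m}$. The computation of \S3.1 becomes
\begin{align*}
\Ric\big|_{TX}&=\Ric_h-(\Delta w)h-\Big(2+\frac4m\Big)dw\otimes dw\ \ge\ \mathcal A(h,u),\\
\Ric(V,V)&=\frac{m-1}{\varphi^2}+\frac2m\,e^{-2w}\Delta w.
\end{align*}
Relation \eqref{scale} holds with $\varepsilon_i=(4^{1/m}/8)^i\varepsilon\le\varepsilon$, and again $\vol M_i=(8^i)^{14/3}\vol M_0$. The rest of the proof is unchanged, with $17^n$ in place of $17^6$.}

\end{document}
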